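\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\df}{\operatorname{def}}

\title{Snarks with oddness 4 and cyclic connectivity 4:\\
the order 44 without a new computer search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The oddness of a bridgeless cubic graph is the least number of odd cycles in
one of its $2$-factors. Goedgebeur, M\'a\v cajov\'a and \v Skoviera
[Ars Math.\ Contemp.\ 16 (2019), 277--298] determined $44$ as the smallest
order of a snark with cyclic connectivity $4$ and oddness at least $4$. Their
proof generates some $400$ million snarks and tests their combinations by
computer. We replace both computations with a short argument about
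edge-chromatic critical subgraphs, which uses only general facts about small
graphs. For snarks of girth at least $5$ the bound $44$ is proved outright.
Snarks with a $4$-cycle are reduced to cyclically $5$-edge-connected snarks of
order $38$ or $40$. We do not exclude the latter, and the original proof needs
their exclusion as well.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{snark} is a connected bridgeless cubic graph with no proper
$3$-edge-colouring. Many questions about cycles and flows reduce to snarks,
and they tend to be easier for snarks that are nearly colourable. The usual
measure of this is the \emph{oddness} $\omega(G)$, the least number of odd
cycles in a $2$-factor of $G$. It is even, and it is positive exactly when $G$
is uncolourable.

Small snarks almost always have oddness $2$. Brinkmann et al.~\cite{BGHM}
verified this for all cyclically $4$-edge-connected snarks with girth at least
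$5$ and order at most $36$. Lukot'ka et al.~\cite{LMMS} showed that a snark
with larger oddness has at least $28$ vertices, and they constructed one with
oddness $4$, cyclic connectivity $4$ and girth $5$ on $44$ vertices. The main
theorem of Goedgebeur, M\'a\v cajov\'a and \v Skoviera~\cite{GMS} asserts that
$44$ is the minimum order for cyclic connectivity $4$ and oddness at least $4$,
and that the minimum is attained only with girth at least $5$. Its proof
decomposes a smallest example into two snarks of order at most $36$. These
were generated in about $80$ CPU years, and their combinations were tested in
another $75$ CPU days. The extremal graphs were listed in~\cite{GMS2}.

Our purpose is to prove the following without any such search.

\begin{theorem}\label{thm:main}
Let $G$ be a snark with cyclic connectivity $4$ and oddness at least $4$.
\begin{itemize}
\item[{\rm(i)}] If $G$ has girth at least $5$, then it has at least $44$
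vertices. This bound is attained.
\item[{\rm(ii)}] If $G$ has a $4$-cycle and at most $44$ vertices, then some
cyclically $5$-edge-connected snark with oddness at least $4$ has at most
$|V(G)|-4$ vertices.
\end{itemize}
\end{theorem}

In particular, if $G$ has cyclic connectivity $4$ and is a smallest cyclically
$4$-edge-connected snark with oddness at least $4$, then $G$ has $44$ vertices
and girth at least $5$. This is the theorem of \cite{GMS} with minimality
understood as it is used in the proof given there.

The wording in \cite{GMS} asks for minimality only among snarks with cyclic
connectivity exactly $4$, and for that reading we fall short in one case. To
dispose of the alternative (ii) one has to know that no cyclically
$5$-edge-connected snark of order $38$ or $40$ has oddness at least $4$, and we
do not prove this. The same case is missing from \cite{GMS}. There $4$-cycles
are excluded through Claim~1 of Section~3, which applies minimality to a graph
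that has two vertices fewer than $G$ and may be cyclically $5$-edge-connected;
the existence of such graphs with oddness at least $4$ is expressly left open
in that paper. We return to this point in Section~\ref{sec:remarks}.

The proof of (i) has two steps. We first show that a counterexample has a
colourable part separated by four edges, and we replace this part so as to
lose at least eight vertices. The new graph has at most $34$ vertices and its
$3$-edge-cuts are arranged in a chain. We then show that all such graphs have
oddness at most $2$. Both steps rest on the fact that a minimal uncolourable
graph has few vertices of degree $2$, and that these lie far apart.

Replacing the part behind a small cut is a standard method; see
\cite{CCW,ChS,LMMS,GMS}. Resistance was studied through minimal uncolourable
subgraphs by Allie~\cite{Allie}. What we add is the use of the density theorem
of Cranston and Rabern~\cite{CR} in place of enumeration. Several of the facts
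we quote were themselves obtained by computer, but the proof of the lower
bound needs none about graphs with more than $34$ vertices.

Section~\ref{sec:prelim} collects the notation and the quoted results.
Section~\ref{sec:red} contains the reductions and two theorems on small cubic
graphs, from which Theorem~\ref{thm:main} is derived in
Section~\ref{sec:main}. Section~\ref{sec:remarks} discusses the remaining case.

\section{Preliminaries}\label{sec:prelim}

\textbf{2.1. Graphs and multipoles.}
Our graphs are finite and loopless, have maximum degree at most $3$, and may
have parallel edges. The order of $G$ is denoted by $|G|$. For a vertex set
$X$, let $\delta(X)$ be the set of edges with exactly one end in $X$, and put
$d(X)=|\delta(X)|$. In every graph
\begin{equation}\label{eq:sub}
d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y),\qquad
d(X\setminus Y)+d(Y\setminus X)\le d(X)+d(Y).
\end{equation}
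The \emph{deficiency} of a graph $K$ is $\df(K)=3|K|-2|E(K)|$. If $K$ is a
subgraph of a cubic graph, then $\df(K)\ge d(V(K))$, with equality exactly when
$K$ is induced. Both numbers have the parity of $|K|$.

We identify a vertex set $X$ of a cubic graph with the subgraph it induces, and
also with the \emph{$k$-pole}, $k=d(X)$, obtained by keeping $\delta(X)$ as
dangling edges. We allow $k$-poles to contain isolated edges, each of which has
two free ends. Joining the free ends of two $k$-poles $M$ and $N$ in a given
order produces a cubic graph $M*N$.

Let $A$ be a $4$-pole whose dangling edges are attached to distinct vertices
$a_1,\dots,a_4$. We complete it to a cubic graph in two ways, both depending on
the labelling. The graph $\bar A$ arises by adding the edges $a_1a_2$ and
$a_3a_4$. The graph $\tilde A$ arises by adding vertices $x,y$ and the edges
$xa_1,xa_2,ya_3,ya_4,xy$. If $A$ is $2$-edge-connected, both are bridgeless.

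\medskip\noindent
\textbf{2.2. Cyclic connectivity.}
A connected cubic graph is \emph{cyclically $k$-edge-connected} if no cut with
fewer than $k$ edges separates two cycles. For a snark, the largest such $k$ is
its \emph{cyclic connectivity}. A smallest cycle-separating cut is independent,
since a vertex with two edges in the cut could be moved across it. Call a
vertex set \emph{nontrivial} if it and its complement have at least two
vertices each. A forest on $n$ vertices has deficiency at least $n+2$. Hence a
cubic graph is cyclically $4$-edge-connected if and only if $d(X)\ge4$ for all
nontrivial sets $X$.

In such a graph, a \emph{side} is a set $A$ with $d(A)=4$ such that $A$ and its
complement have at least three vertices each. The cut $\delta(A)$ is then
cycle-separating and independent. Moreover, $A$ is $2$-edge-connected: if it
split into two parts joined by at most one edge, both would have $d\le3$ and
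would be single vertices.

We call a graph \emph{sparse} if it has girth at least $5$ and all its
subgraphs on two or more vertices have deficiency at least $4$. In a cyclically
$4$-edge-connected cubic graph of girth at least $5$, every subgraph that misses
at least two vertices is sparse. Girth at least $5$ allows at most three edges
on four vertices and at most six edges on six vertices. Therefore
\begin{equation}\label{eq:eight}
\text{a sparse graph of deficiency at most $4$ has at most $2$ or at least $8$
vertices.}
\end{equation}

\medskip\noindent
\textbf{2.3. Edge-colourings.}
A \emph{colouring} is a proper $3$-edge-colouring whose colours $1,2,3$ are the
nonzero elements of $\mathbb Z_2\times\mathbb Z_2$. Three colours are distinct
exactly when their sum is $0$. Summing over the vertices of a coloured $k$-pole
gives the \emph{Parity Lemma}: the colours of the free ends add up to $0$.

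Up to a permutation of colours, the free ends of a $4$-pole thus show one of
the \emph{types} $1111$, $1122$, $1212$, $1221$. Switching the colours $1$ and
$2$ on the Kempe chain that starts at the first free end changes the type, so a
colourable $4$-pole has at least two types. Following \cite{ChS}, we call it
\emph{heterochromatic} if, for some labelling, its types are exactly $1212$ and
$1221$. A $4$-cycle has the three types $1111$, $1122$ and $1221$.

A simple graph is \emph{$3$-critical} if it is uncolourable and all its proper
subgraphs are colourable. Every uncolourable simple graph contains such a
subgraph. The graph $P^*$, obtained by deleting a vertex from the Petersen
graph, is $3$-critical; it has order $9$ and deficiency $3$.

\begin{theorem}\label{thm:crit}
Let $K$ be a $3$-critical graph.
\begin{itemize}
\item[{\rm(i)}] {\rm(Vizing's Adjacency Lemma; see \cite{CR})} All degrees in
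$K$ are $2$ or $3$, and any two vertices of degree $2$ are at distance at least
$3$.
\item[{\rm(ii)}] {\rm(Cranston and Rabern \cite[Theorem~1]{CR})} Unless
$K=P^*$, the average degree of $K$ is at least $46/17$; that is,
$\df(K)\le 5|K|/17$.
\item[{\rm(iii)}] {\rm(Brinkmann and Steffen \cite{BS})} If $|K|$ is even, then
$|K|\ge22$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:crit}
Let $K$ be $3$-critical.
\begin{itemize}
\item[{\rm(i)}] If $\df(K)\ge3$, then $|K|\ge9$. If $\df(K)\ge4$ and
$|K|\le20$, then $\df(K)=5$ and $|K|\in\{17,19\}$. In particular, sparse graphs
with at most $16$ vertices are colourable.
\item[{\rm(ii)}] If $K$ is a subgraph of a cubic graph, then every path or
cycle of length at most $4$ that begins and ends outside $V(K)$ is disjoint
from $K$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:crit}(ii) and (iii), since $\df(K)$ has
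the parity of $|K|$. For (ii), a maximal segment within $V(K)$ would have at
most three vertices. It would be a single vertex of degree at most $1$ in $K$,
or would join two vertices of degree $2$ by a path in $K$ of length at most
$2$. Both contradict Theorem~\ref{thm:crit}(i).
\end{proof}

\noindent
\textbf{2.4. Snarks.}
We recognise small oddness by a result of Steffen
\cite[Lemma~2.5 and Theorem~2.7]{St}.

\begin{theorem}\label{thm:steffen}
A bridgeless cubic graph has oddness at most $2$ if and only if it can be made
colourable by deleting at most two vertices, or equivalently at most two edges.
\end{theorem}

The smallest snark is the Petersen graph. We need three more facts about small
snarks.

\begin{theorem}\label{thm:small}\leavevmode
\begin{itemize}
\item[{\rm(i)}] {\rm\cite[Theorem~12]{LMMS}} Every snark with fewer than $28$
vertices has oddness $2$.
\item[{\rm(ii)}] {\rm\cite[Observation~4.10]{BGHM}} Every cyclically
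$4$-edge-connected snark with girth at least $5$ and at most $36$ vertices has
oddness $2$.
\item[{\rm(iii)}] {\rm\cite{BGHM,MRS}} Every cyclically $5$-edge-connected
snark with at most $22$ vertices becomes colourable when any two adjacent
vertices are deleted.
\end{itemize}
\end{theorem}

Statement (iii) concerns four graphs, of orders $10$, $20$, $22$ and $22$. They
are counted in \cite{BGHM}, and all four occur among the critical snarks in
\cite[Table~1]{MRS}.

\section{Reduction theorems}\label{sec:red}

The goal of this section is Theorem~\ref{thm:chain}, which deals with the graphs
left after a colourable side has been replaced. We begin with the replacement
itself.

Let $B$ and $N$ be $k$-poles, where $N$ has no cycle. We call $N$ a
\emph{substitute} for $B$ in either of two cases: every sequence of colours on
the free ends that is realised by $N$ is also realised by $B$; or $k=4$ and $B$
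has at least three types. By the Parity Lemma, an edge is a substitute for any
colourable $2$-pole, and a vertex for any colourable $3$-pole. The treatment of
the second case below is taken from the proof of Claim~1 in \cite{GMS}.

\begin{lemma}\label{lem:sub}
Let $A*B$ and $A*N$ be bridgeless cubic graphs, where the dangling edges of $A$
are attached to distinct vertices and $N$ is a substitute for $B$. If
$\omega(A*B)\ge4$, then $\omega(A*N)\ge4$.
\end{lemma}

\begin{proof}
Suppose that $A*N$ has a $2$-factor with at most two odd cycles. Every cycle
passes through a vertex of $A$ and so uses a non-dangling edge of $A$. Let $R$
consist of one such edge from each odd cycle. Colour the rest of the $2$-factor
with $2$ and $3$, and the complementary matching with $1$. In the first case of
the definition, this colouring transfers to $(A*B)-R$.

In the second case, subdivide the two edges of $R$, if there are any, and join
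the two new vertices by an edge of colour $1$. This turns $A$ into a colourable
$4$-pole, which has at least two types and thus shares a type with $B$. So
$(A*B)-R$ is colourable in both cases, contrary to Theorem~\ref{thm:steffen}.
\end{proof}

\begin{lemma}\label{lem:side}
Let $B$ be a colourable side of a cyclically $4$-edge-connected cubic graph of
girth at least $5$, and let $A$ be its complement. Then $B$ has a substitute $N$
with at most $|B|-8$ vertices. For a suitable labelling, $A*N=\tilde A$ if $B$
is heterochromatic, and $A*N=\bar A$ otherwise.
\end{lemma}

\begin{proof}
If $B$ is heterochromatic, it has the same types as the $4$-pole formed by two
adjacent vertices, and $|B|\ge10$ because $\bar B$ is a snark. Otherwise $B$
has at least three types or, after relabelling, the types $1111$ and $1122$.
Then two isolated edges form a substitute, and $|B|\ge8$ by \eqref{eq:eight}.
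\end{proof}

The next lemma is due to Andersen, Fleischner and Jackson~\cite{AFJ}. We include
its short proof, which also appears in \cite{BVO}.

\begin{lemma}\label{lem:square}
Let $G$ be a cyclically $4$-edge-connected cubic graph with at least $10$
vertices and a $4$-cycle $C$, and let $A=G-V(C)$. Then $\tilde A$ is cyclically
$4$-edge-connected for some labelling.
\end{lemma}

\begin{proof}
Suppose that $\tilde A$ has a smallest cycle-separating cut with at most three
edges. It must separate $x$ from $y$, as otherwise it would also be such a cut
of $G$. Being independent, it then gives a set of at most two edges of $A$
separating $\{a_1,a_2\}$ from $\{a_3,a_4\}$. If the same happens for a second
pairing, the two cuts divide $A$ into four nonempty parts whose values of $d$ in
$G$ add up to at most $4+2\cdot4=12$. Each part is then a single vertex, and
$|G|=8$.
\end{proof}

\begin{corollary}\label{cor:34}
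Every cyclically $4$-edge-connected cubic graph with at most $34$ vertices has
oddness at most $2$.
\end{corollary}

\begin{proof}
A smallest counterexample has girth at least $5$ by Lemmas~\ref{lem:sub}
and~\ref{lem:square}. Now apply Theorem~\ref{thm:small}(ii).
\end{proof}

For $3$-edge-cuts we need one more notion. A $3$-pole $E$ is \emph{thin} if it
is uncolourable, its dangling edges $r_1,r_2,r_3$ are attached to distinct
vertices $a_1,a_2,a_3$, and $E-a$ is colourable for each vertex $a$. For
example, $P^*$ is thin.

\begin{lemma}\label{lem:thin}
Let $G=E*F$ be a bridgeless cubic graph, where $E$ is thin.
\begin{itemize}
\item[{\rm(i)}] For $\{i,j,k\}=\{1,2,3\}$, there is a colouring of $E-a_k$ in
which $r_i$ and $r_j$ have the same colour.
\item[{\rm(ii)}] $\omega(G)\le2$ if and only if $F-w$ is colourable for some
vertex $w$ of $F$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Colour $E-a_k$. If $r_i$ and $r_j$ had different colours, then by the Parity
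Lemma so would the two edges of $E$ leading to $a_k$, and $E$ would be
colourable.

(ii) If deleting two vertices makes $G$ colourable, one of them lies in $E$, and
$w$ exists. Conversely, suppose that $w$ exists. We claim that $w$ and a
colouring of the edges of $F$, proper except at $w$, can be chosen so that two
edges $r_i,r_j$ have the same colour. If $F$ is colourable, let $w$ be the end
of $r_1$ and recolour $r_1$. Otherwise any choice will do, since three distinct
colours on $r_1,r_2,r_3$ would make the colouring proper at $w$ as well. By (i),
$G-a_k-w$ is colourable.
\end{proof}

The following lemma supplies colourable sides. The completion by a path in its
proof follows an idea of M\'a\v cajov\'a and Rajn\'ik~\cite{MR}.

\begin{lemma}\label{lem:find}
Let $G$ be a cyclically $4$-edge-connected cubic graph of girth at least $5$,
and let $K$ be a $3$-critical subgraph with at most $20$ vertices that misses at
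least two vertices of $G$. Then $K$ contains a colourable side of $G$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:crit}, $\df(K)=5$ and $|K|\le19$. Since $d(V(K))$ is odd
and at least $4$, the subgraph $K$ is induced. Let $a_1,\dots,a_5$ be its
vertices of degree $2$, which we call terminals. A side contained in $K$ is a
proper subgraph of $K$ and hence colourable. Suppose that there is none. Then
$d(X)\ge5$ for every $X\subseteq V(K)$ with $|X|\ge3$.

Let $c(X)$ count the edges between $X$ and $K-X$, so that $d(X)-c(X)$ is the
number of terminals in $X$. If $X$ contains exactly two terminals, then
$c(X)\ge3$. Call a pair of terminals \emph{tight} if equality holds for some
such $X$. In that case $|X|$ is odd and $X$ is not a path on three vertices, by
Theorem~\ref{thm:crit}(i). Hence $|X|\ge5$.

Distinct tight pairs are disjoint. Indeed, let $X$ and $Y$ witness the tightness
of $\{a_1,a_2\}$ and $\{a_1,a_3\}$. Exactly two terminals lie outside $X\cup Y$,
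so $c(X\cup Y)\ge3$. By \eqref{eq:sub}, applied in $K$, we get
$c(X\cap Y)\le3$, and therefore $|X\cap Y|\le2$. Thus $X\setminus Y$ and
$Y\setminus X$ each have at least three vertices and one terminal. This gives
$c(X\setminus Y)+c(Y\setminus X)\ge8$, contrary to \eqref{eq:sub}.

We may therefore assume that neither $\{a_1,a_2\}$ nor $\{a_4,a_5\}$ is tight.
Form a cubic graph $H$ from $K$ by adding a path $xmy$ and the edges
$xa_1,xa_2,ma_3,ya_4,ya_5$. Suppose that a smallest cycle-separating cut
$\delta(W)$ of $H$ has at most four edges, where $W$ contains at most one of
$x,m,y$. The set $W$ is not contained in $K$, and the cut is independent. So by
symmetry $x,a_1,a_2\in W$ and $a_3\notin W$, and at most one of $a_4,a_5$ lies
in $W$. If neither does, then $\{a_1,a_2\}$ is tight. If one does, then $K-W$
contains exactly two terminals and has $c\le2$. Both are impossible.

Thus $H$ is a cyclically $5$-edge-connected snark with at most $22$ vertices,
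and $H-x-m$ is uncolourable. This contradicts Theorem~\ref{thm:small}(iii).
\end{proof}

We can now show that in a small graph one of the two deleted vertices may be
prescribed.

\begin{theorem}\label{thm:26}
Let $G$ be a cyclically $4$-edge-connected cubic graph with at most $26$
vertices. For every vertex $v$ there is a vertex $w\ne v$ such that $G-v-w$ is
colourable.
\end{theorem}

\begin{proof}
Write $G^v$ for the graph obtained by replacing $v$ with $P^*$. By
Lemma~\ref{lem:thin}, the pair $(G,v)$ is a counterexample exactly when
$\omega(G^v)\ge4$. Take one with $|G|$ minimum. Then $|G|\ge20$ by
Theorem~\ref{thm:small}(i).

Suppose that $G$ has a $4$-cycle $C$, and take $\tilde A$ from
Lemma~\ref{lem:square}. If $v\notin C$, then Lemma~\ref{lem:sub}, applied to
$G^v$, shows that $(\tilde A,v)$ is a smaller counterexample. If $v\in C$, then
for each $w\in A$ a $3$-critical subgraph of $G-v-w$ avoids $C$, by
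Corollary~\ref{cor:crit}(ii). So $A-w$ is uncolourable for all $w$, and
$(\tilde A,x)$ is a smaller counterexample. Hence $G$ has girth at least $5$.

For any $w\ne v$, let $K$ be a $3$-critical subgraph of $G-v-w$. If $|K|\le20$,
then $K$ contains a colourable side by Lemma~\ref{lem:find}. Replacing this side
in $G^v$ according to Lemmas~\ref{lem:sub} and~\ref{lem:side} gives a snark with
at most $26$ vertices and oddness at least $4$, contrary to
Theorem~\ref{thm:small}(i). Therefore $|K|\ge21$.

It follows that $|G|>22=1+3+6+12$, so we may choose $w$ at distance $4$ from
$v$. The five vertices of a shortest path from $v$ to $w$ lie outside $K$, by
Corollary~\ref{cor:crit}(ii). Hence $|K|=21$ and no other vertex lies outside
$K$. But then $\df(K)\ge7>5\cdot21/17$, contrary to Theorem~\ref{thm:crit}(ii).
\end{proof}

One more auxiliary result is needed, for the part of a graph that lies between
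two $3$-edge-cuts.

\begin{lemma}\label{lem:middle}
Let $u$ and $v$ be distinct vertices of a $3$-edge-connected cubic graph $M$
such that $L=M-u-v$ is sparse and $|L|\le16$. Then the edges of $M$ can be
coloured, properly at all vertices of $L$, so that two edges at $u$ have the
same colour.
\end{lemma}

\begin{proof}
Take a smallest counterexample. The graph $L$ is colourable by
Corollary~\ref{cor:crit}. An edge $uv$ could be given any colour, so the
neighbours $b_1,b_2,b_3$ of $u$ lie in $L$. They are pairwise nonadjacent. For
if $b_1b_2$ were an edge, we could contract the triangle $ub_1b_2$ and colour
the smaller graph as required. We could then give $b_1b_2$ a colour absent at
both its ends and complete the colouring at $b_1$ and $b_2$. The sum of the
colours at $u$ would remain nonzero.

Let $\{i,j,k\}=\{1,2,3\}$. The simple graph $L+b_ib_j$ is uncolourable, so it
has a $3$-critical subgraph $K$; put $X_k=V(K)$. By Corollary~\ref{cor:crit},
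$\df(K)\le3$. As $L$ is sparse, $K$ uses the new edge, and $4\le d(X_k)\le
\df(K)+2$. Since $|K|$ is odd, we get $d(X_k)=5$, $\df(K)=3$ and $|X_k|\ge9$.
Every set that contains $u$ but not $v$ has $d\ge3$. Consequently
$b_k\notin X_k$ and $d(X_k+u)=4$.

Put $I_k=X_i\cap X_j$. This set contains $b_k$ and no other neighbour of $u$.
By \eqref{eq:sub}, applied to $X_i+u$ and $X_j+u$,
\[
d(I_k)+1=d(I_k+u)\le5
\qquad\text{and}\qquad
d(X_i\setminus X_j)+d(X_j\setminus X_i)\le8 .
\]
If $|I_k|\le2$, both differences have at least seven vertices and so have
$d=4$. By \eqref{eq:eight} they have at least eight vertices each, and together
with $b_k$ this gives $|L|\ge17$. Hence $|I_k|\ge8$ for each $k$, again by
\eqref{eq:eight}.

Any two of the sets $I_k$ intersect in $Z=X_1\cap X_2\cap X_3$. Applying
\eqref{eq:sub} to $I_1+u$ and $X_1+u$ gives $d(Z)+3=d(Z+u)\le5+4-3$. Thus
$|Z|\le1$ and $|L|\ge|I_1\cup I_2\cup I_3|\ge22$, a contradiction.
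\end{proof}

\begin{theorem}\label{thm:chain}
Let $G$ be a $3$-edge-connected cubic graph with at most $34$ vertices. If
$G-z_1-z_2$ is sparse for some vertices $z_1$ and $z_2$, then $\omega(G)\le2$.
\end{theorem}

\begin{proof}
Let $G$ be a smallest counterexample. Call a nontrivial set $X$ with $d(X)=3$ a
\emph{shore}. Shores exist by Corollary~\ref{cor:34}, and their cuts are
independent. A shore is not sparse, and its complement is a shore as well, so
it contains exactly one of $z_1,z_2$. Every shore is uncolourable. Otherwise we
could contract it to a vertex, which would take over the role of that $z_i$,
and Lemma~\ref{lem:sub} would give a smaller counterexample.

Choose inclusion-minimal shores $E_1$ and $E_2$, one inside some shore and one
inside its complement, with $|E_1|\le|E_2|$. The remaining vertices form a
sparse graph $L$, possibly empty. Every proper subset of $E_i$ with at least two
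vertices has $d\ge4$. Hence Corollary~\ref{cor:crit}(i) shows that
$|E_i|\ge9$, and that $E_i$ is thin whenever $|E_i|\le17$. In particular $E_1$
is thin. Put $F=E_2\cup L$. By Lemma~\ref{lem:thin}(ii) it is enough to find a
vertex $w$ such that $F-w$ is colourable.

\medskip\noindent
\textbf{Case 1.} \textit{$|E_2|\le17$.} Now $E_2$ is thin and $|L|\le16$.
Contract $E_2$ to $u$ and $E_1$ to $v$. Lemma~\ref{lem:middle} gives a colouring
of $L$ and of the adjoining cuts in which two edges of $\delta(E_2)$ have the
same colour. By Lemma~\ref{lem:thin}(i) it extends to $F-w$, where $w\in E_2$ is
the end of the third edge.

\medskip\noindent
\textbf{Case 2.} \textit{$|E_2|\ge19$.} Now $|L|\le6$ and $|E_2|\le25$.
Contracting the complement of $E_2$ gives a cyclically $4$-edge-connected graph.
By Theorem~\ref{thm:26}, $E_2-w$ is colourable for some $w\in E_2$.

Suppose that $F-w$ has a $3$-critical subgraph $K$. It must meet $L$; let $R$ be
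a component of $K\cap L$. Let $c$ be the number of edges of $K$ between $R$ and
$E_2$, and let $t$ be the number of vertices of $R$ that have degree $2$ in $K$.
Then $\df(R)=c+t$ and $c\le\min\{3,|R|\}$. By Theorem~\ref{thm:crit}(i) we have
$|R|\ge2$, and the closed neighbourhoods in $R$ of these $t$ vertices are
pairwise disjoint. If $R$ is a tree, this gives
\[
|R|+2=c+t\le\min\{3,|R|\}+|R|/2,
\]
which is false. Otherwise $R$ is a $5$-cycle, a $6$-cycle, or a $5$-cycle with a
pendant edge. Then $t\ge|R|-3$, whereas these graphs have at most one, two and
two disjoint closed neighbourhoods, respectively. So $F-w$ is colourable.
\end{proof}

\section{Main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The bound is attained by the snark of Lukot'ka et al.~\cite{LMMS}. Suppose
that $G$ has cyclic connectivity $4$, girth at least $5$, oddness at least $4$
and at most $42$ vertices. Then $G$ has a side with at most $20$ vertices.
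Either this side is colourable, or Lemma~\ref{lem:find} finds a colourable side
within it. We distinguish two cases.

\medskip\noindent
\textbf{Case 1.} \textit{Some side is heterochromatic.} Let $A$ be its
complement. By Lemmas~\ref{lem:sub} and~\ref{lem:side}, $\tilde A$ has at most
$34$ vertices and oddness at least $4$. Since $A$ is $2$-edge-connected, a cut
of $\tilde A$ with at most two edges would consist of two edges of $A$. It would
leave $x,y,a_1,\dots,a_4$ together, and so would be a cut of $G$. Hence
$\tilde A$ is $3$-edge-connected. As $\tilde A-x-y=A$ is sparse, this
contradicts Theorem~\ref{thm:chain}.

\medskip\noindent
\textbf{Case 2.} \textit{No side is heterochromatic.} By Lemmas~\ref{lem:sub}
and~\ref{lem:side} there is a side $A$ with $\omega(\bar A)\ge4$ for some
labelling. Choose it as small as possible; by \eqref{eq:eight}, $|A|\le34$. The
graph $\bar A-a_1-a_3$ is sparse, so $\bar A$ has a $2$-edge-cut by
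Theorem~\ref{thm:chain}. This cut consists of two edges of $A$ and is not a cut
of $G$. It therefore divides $A$ into sets $A_1\supseteq\{a_1,a_2\}$ and
$A_2\supseteq\{a_3,a_4\}$, each with $d=4$ in $G$.

Both sets have even order, so one of them, say $A_1$, has at most $16$ vertices.
It is colourable by Corollary~\ref{cor:crit}. Being a single edge or a side that
is not heterochromatic, $A_1$ has a colouring in which the two edges of
$\delta(A)$ at $a_1$ and $a_2$ have the same colour. Thus $A_1+a_1a_2$ is a
colourable $2$-pole in $\bar A$. By Lemma~\ref{lem:sub}, replacing it with an
edge gives a graph on the vertex set $A_2$ with oddness at least $4$. Then $A_2$
is a side and this graph is $\bar A_2$, contrary to the choice of $A$. This
proves (i).

\medskip
(ii) We use induction on $|G|$. Let $C$ be a $4$-cycle and let $A=G-V(C)$ be
labelled as in Lemma~\ref{lem:square}, so that $\tilde A$ is cyclically
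$4$-edge-connected. Since $C$ has three types, Lemma~\ref{lem:sub} shows that
both $\tilde A$ and $\bar A$ have oddness at least $4$. Their orders are $|G|-2$
and $|G|-4$. If either of them has cyclic connectivity $4$, then it has a
$4$-cycle by (i), and we are done by induction.

We may thus assume that $\tilde A$ is cyclically $5$-edge-connected. A
cycle-separating cut of $\bar A$ yields one of $\tilde A$ with at most one more
edge, by placing $x$ with $a_1$ and $y$ with $a_3$. So $\bar A$ has cyclic
connectivity at least $4$, and we may assume that it is not exactly $4$. Then
$\bar A$ is the required snark.
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

By Theorem~\ref{thm:small}(ii), a snark provided by Theorem~\ref{thm:main}(ii)
has $38$ or $40$ vertices. Hence, with no assumption on the girth, every snark
with cyclic connectivity $4$ and oddness at least $4$ has at least $42$
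vertices. What separates Theorem~\ref{thm:main} from the literal statement in
\cite{GMS} is the following question.

\bigskip\noindent
\textbf{Problem~1.} Does every cyclically $5$-edge-connected snark on $38$ or
$40$ vertices have oddness $2$?

\bigskip
A positive answer for order $38$ gives the minimum $44$ for every girth. A
positive answer for both orders shows in addition that the extremal snarks have
no $4$-cycle.

The problem can be settled from existing data. By Theorem~\ref{thm:steffen}, a
snark with oddness at least $4$ is \emph{strong}: it remains uncolourable when
any edge is deleted and its ends are suppressed. Brinkmann and Van
Overberghe~\cite{BVO} have recently listed all cyclically $4$-edge-connected
strong snarks with at most $40$ vertices. It would suffice to compute the
oddness of the cyclically $5$-edge-connected members of their lists, if there
are any. We have not carried out this check.

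\begin{thebibliography}{99}

\bibitem{Allie} I.~Allie, 3-critical subgraphs of snarks,
\emph{Ann. Comb.} 26 (2022), 501--510.

\bibitem{AFJ} L.~D.~Andersen, H.~Fleischner and B.~Jackson, Removable edges in
cyclically 4-edge-connected cubic graphs, \emph{Graphs Combin.} 4 (1988), 1--21.

\bibitem{BGHM} G.~Brinkmann, J.~Goedgebeur, J.~H\"agglund and K.~Markstr\"om,
Generation and properties of snarks, \emph{J. Combin. Theory Ser. B} 103 (2013),
468--488.

\bibitem{BS} G.~Brinkmann and E.~Steffen, 3- and 4-critical graphs of small even
order, \emph{Discrete Math.} 169 (1997), 193--197.

\bibitem{BVO} G.~Brinkmann and S.~Van Overberghe, Algorithms for the generation
of snarks, arXiv:2603.17789 (2026).

\bibitem{CCW} P.~J.~Cameron, A.~G.~Chetwynd and J.~J.~Watkins, Decomposition of
snarks, \emph{J. Graph Theory} 11 (1987), 13--19.

\bibitem{ChS} M.~Chladn\'y and M.~\v Skoviera, Factorisation of snarks,
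\emph{Electron. J. Combin.} 17 (2010), \#R32.

\bibitem{CR} D.~W.~Cranston and L.~Rabern, Subcubic edge-chromatic critical
graphs have many edges, \emph{J. Graph Theory} 86 (2017), 122--136;
arXiv:1506.04225.

\bibitem{GMS} J.~Goedgebeur, E.~M\'a\v cajov\'a and M.~\v Skoviera, Smallest
snarks with oddness 4 and cyclic connectivity 4 have order 44,
\emph{Ars Math. Contemp.} 16 (2019), 277--298; arXiv:1712.07867.

\bibitem{GMS2} J.~Goedgebeur, E.~M\'a\v cajov\'a and M.~\v Skoviera, The smallest
nontrivial snarks of oddness 4, \emph{Discrete Appl. Math.} 277 (2020),
139--162.

\bibitem{LMMS} R.~Lukot'ka, E.~M\'a\v cajov\'a, J.~Maz\'ak and M.~\v Skoviera,
Small snarks with large oddness, \emph{Electron. J. Combin.} 22 (2015),
\#P1.51.

\bibitem{MR} E.~M\'a\v cajov\'a and J.~Rajn\'ik, Decomposition of cubic graphs
with cyclic connectivity 5, \emph{Discrete Math.} 345 (2022), 113036.

\bibitem{MRS} J.~Maz\'ak, J.~Rajn\'ik and M.~\v Skoviera, Morphology of small
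snarks, \emph{Electron. J. Combin.} 29 (2022), \#P4.30.

\bibitem{St} E.~Steffen, Classifications and characterizations of snarks,
\emph{Discrete Math.} 188 (1998), 183--203.

\end{thebibliography}

\end{document}
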